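# Short proofs of the inversion bounds for k-arc-strong and k-strong digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Duron, Havet, Hörsch and Rambaud bounds the worst-case number of inversions needed to make a $2k$-edge-connected digraph of order $n$ $k$-arc-strong. This number lies between $\frac12\log(n-k+1)$ and $\log n+4k-3$. We prove the theorem with one example and one induction on vertex sets. The induction also repairs an error in the original upper bound and gives $\max\{\log n+2k,\,4k-1\}$. We then replace the long proofs of their upper bounds for tournaments by two elementary arguments, which give stronger results.

## 1. Introduction

Digraphs may have digons (pairs of opposite arcs), but no loops or parallel arcs. We write $\log$ for $\log_2$. *Inverting* a vertex set reverses all arcs with both ends in it.

A digraph is *$k$-arc-strong* if at least $k$ arcs leave every nonempty proper vertex set. It is *$k$-strong* if it has more than $k$ vertices and deleting fewer than $k$ vertices always leaves it strongly connected. Let $\operatorname{sinv}'_k(D)$ and $\operatorname{sinv}_k(D)$ be the least numbers of inversions that make $D$ $k$-arc-strong and $k$-strong, respectively. Then $\operatorname{sinv}'_k\le \operatorname{sinv}_k$.

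The edge-connectivity of a digraph is that of its underlying multigraph. Let $\operatorname{sinv}'_k(n)$ be the maximum of $\operatorname{sinv}'_k(D)$ over all $2k$-edge-connected digraphs $D$ of order $n$.

### The main theorem

**Theorem 1.** *For all $k\ge1$ and $n\ge k+2$,*
$$\tfrac12\log(n-k+1)\le \operatorname{sinv}'_k(n)\le \log n+4k-3 .$$
*Moreover, $\operatorname{sinv}'_k(n)\le\max\{\lfloor\log n\rfloor+2k,\ 4k-1\}$.*

The displayed statement is Theorem 1.1 of Duron, Havet, Hörsch and Rambaud [1]. The last bound is new.

The only earlier proof I know is the one in [1]. Its lower bound takes three lemmas. Its upper bound combines a forest-packing lemma with a bound for degenerate graphs, which Havet, Hörsch and Rambaud [2] derive from their theorem on "strong degeneracy".

As written in the arXiv version, that argument does not reach the stated constant. It treats a minimally $2k$-edge-connected graph as $(2k-1)$-degenerate, although such a graph has minimum degree at least $2k$. With the correct degeneracy $2k$, the bound of [2] gives $\lceil\log\Delta\rceil+4k-1$, where $\Delta$ is the maximum degree.

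Our proof uses neither forest packing nor the theorems of [2]. From [2] we keep the idea of choosing vectors greedily while preserving linear independence. The new step is to let a single minimum cut both select the next vertex and bound the number of vectors forbidden to it. For the lower bound we modify the example of [1] so that no padding step or rounding estimates are needed.

The only result we quote is Nash-Williams' orientation theorem of 1960. We use it only to know that $\operatorname{sinv}'_k(D)$ is finite, a fact that [1] also takes from the literature.

### Tournaments

The longest proofs in [1] concern a tournament $T$ of order $n\ge2k+1$. They give the following bounds, which to my knowledge were the best known.

* **(T1)** $\operatorname{sinv}_k(T)\le2k$ and $\operatorname{sinv}'_k(T)\le\frac43k+o(k)$.
* **(T2)** $\operatorname{sinv}_k(T)\le1$ if $n\ge19k-2$, and $\operatorname{sinv}_k(T)\le3$ if $n\ge11k-2$.
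* **(T3)** For each $\varepsilon>0$ there is $C$ such that $\operatorname{sinv}_k(T)\le C$ whenever $n\ge2k+1+\varepsilon k$.

Those proofs use ranks of random matrices, orientations of mixed graphs, matchings, and case analyses along median orders. We prove the following from scratch.

**Theorem 2.** *Let $T$ be a tournament of order $n\ge2k+1$.*

* *(a) $\operatorname{sinv}_k(T)\le k+1$, and $\operatorname{sinv}_k(T)\le k$ if $n\ge2k+2$.*
* *(b) $\operatorname{sinv}_k(T)\le2$ if $n\ge5k+18$, or if $n\ge2k+\sqrt{8n\ln n}$.*
* *(c) $\operatorname{sinv}_k(T)\le1$ if $n\ge9k+14$, or if $n\ge6k+\sqrt{8n\ln n}$.*

Part (a) implies (T1). The first half of (T2) follows from (c) for $k\ge2$ and from (a) for $k=1$. The second half follows from (b) for $k\ge4$ and from (a) for $k\le3$.

For (T3), note that $n\ge(2+\varepsilon)k$ gives $n-2k\ge\varepsilon n/(2+\varepsilon)$. So (b) applies once $k\ge k_0(\varepsilon)$, and (a) covers smaller $k$. This also answers the final problem of [1], which asks whether a number of inversions independent of $\varepsilon$ suffices for large $k$. Two suffice, and [1] shows that one does not.

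The hardness results and the lower bounds for tournaments in [1] are separate statements and are not revisited here.

## 2. Proof of Theorem 1

As usual (see [2, 3]), encode sets $X_1,\dots,X_t$ by vectors $x_v\in\mathbb F_2^t$, where the $i$th coordinate of $x_v$ records whether $v\in X_i$. Inverting these sets reverses an arc $uv$ exactly when $x_u\cdot x_v=1$.

### The lower bound

Put $m=n-k+1\ge3$. We first give a 2-edge-connected digraph $D_0$ of order $m$ that needs at least $\frac12\log m$ inversions to lose all its sources and sinks. For $m=3$, take the transitive triangle.

For $m\ge4$, take $s=\lfloor\sqrt m\rfloor$ sources and $m-s\ge s(s-1)$ sinks. Give each sink arcs from exactly two sources, using each pair of sources at least twice. The underlying graph is connected and every edge lies on a 4-cycle, so it is 2-edge-connected. A source with vector $0$ remains a source. If two sources have equal vectors, a sink adjacent to both ends as a sink or a source. So the sources need distinct nonzero vectors, and $2^t\ge s+1>\sqrt m$.

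Now add $k-1$ vertices one at a time, each joined by digons to all earlier vertices. Each addition enlarges every old cut by at least 2, and the $i$th new vertex receives $2(m+i-1)\ge 2(i+1)$ edges. So the result is $2k$-edge-connected.

After any inversions, the digons give each vertex of $D_0$ exactly $k-1$ in-arcs and $k-1$ out-arcs. Hence inversions that make the digraph $k$-arc-strong must leave $D_0$ without sources and sinks. ∎

### The upper bound

Put $d=2k$. We show that $t$ inversions suffice whenever
$$t\ge2d-1\qquad\text{and}\qquad 2^t>n(2^{d-1}-1).\tag{1}$$

This proves both upper bounds. Indeed, (1) holds for $t=\max\{\lfloor\log n\rfloor+2k,4k-1\}$. If $n\ge4$, it also holds for $t=\lfloor\log n\rfloor+4k-3$, because $2^{4k-4}\ge2^{2k-1}-1$. If $n=3$, then $k=1$, the digraph contains a triangle or two digons, and one inversion suffices.

Let $D$ be a $d$-edge-connected digraph on an $n$-element set $V$, with underlying multigraph $G$. By deleting arcs, we may assume that $G$ is minimally $d$-edge-connected. Let $c(S)$ be the number of edges between $S$ and $V\setminus S$, and call $S$ *tight* if $c(S)=d$. By minimality, the ends of every edge are separated by a tight set.

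We quote the following theorem [4] (see also [5, Theorem 9]).

> **Nash-Williams' theorem.** To every $2k$-edge-connected multigraph $G$ one can add a matching of new edges so that all degrees become even, and so that every orientation with in-degree equal to out-degree at each vertex restricts to a $k$-arc-strong orientation of $G$.

Such an orientation can keep the digons of $D$, since removing them leaves all degrees even. So $D$ can be made $k$-arc-strong by reversing some arcs that are not in digons. Put $\pi(uv)=1$ for these arcs and $\pi(uv)=0$ for all other adjacent pairs. The case $U=V$ of the next claim finishes the proof.

**Claim.** *Let $U\subseteq V$, and suppose that every vertex outside $U$ has at most $d$ neighbours in $U$. Then there are vectors $x_u\in\mathbb F_2^t$, for $u\in U$, such that*

* *(i) $x_u\cdot x_v=\pi(uv)$ for all adjacent $u,v\in U$;*
* *(ii) for each $w\notin U$, the neighbours of $w$ in $U$ have linearly independent vectors.*

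*Proof.* We use induction on $|U|$. The empty set is trivial, so let $U\neq\emptyset$.

**Choosing a vertex.** If some vertex of $U$ has no neighbour in $U$, let $v$ be such a vertex. Otherwise, let $S$ be an inclusion-minimal tight set meeting $U$, and take any $v\in S\cap U$. Such a set exists because complements of tight sets are tight.

In the second case, $S\cap U$ spans no edge. Suppose it did, and let $R$ be a tight set separating the ends of that edge. Complementing $R$ if necessary, we have $R\cup S\ne V$. Submodularity gives
$$c(R\cap S)\le c(R)+c(S)-c(R\cup S)\le d.$$
So $R\cap S$ is a smaller tight set meeting $U$, a contradiction.

In both cases, the number $a$ of neighbours of $v$ in $U$ is therefore at most $d$. Apply induction to $U'=U\setminus\{v\}$.

**Choosing its vector.** By (ii) for $U'$, the $a$ linear equations that (i) imposes on $x_v$ are independent. They have $2^{t-a}$ solutions.

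For each neighbour $w\notin U$ of $v$, let $L_w$ be the span of the vectors of the neighbours of $w$ in $U'$. Then $\dim L_w\le d-1$. Any solution outside $L=\bigcup_wL_w$ preserves (ii), so it is enough to show that $|L|<2^{t-a}$.

If $a=0$, then $|L|\le1+(n-1)(2^{d-1}-1)<2^t$ by (1).

If $a>0$, we are in the second case. Apart from the edges joining $v$ to $U$, the cut of $S$ has at most $j=d-a$ edges. This has two consequences.

* We have $|S\cap U'|\le j$, since every vertex of $S\cap U'$ has a neighbour in $U\setminus S$.
* At most $j$ of the vertices $w$ have a neighbour $u\in U\setminus S$, since each such path $vwu$ crosses the cut.

For every other $w$, the space $L_w$ lies in the span of the at most $j$ vectors of $S\cap U'$. As $j<2^j$, we get
$$|L|\le2^j+j(2^{d-1}-1)<2^{j+d-1}=2^{2d-1-a}\le2^{t-a}.$$
This proves the claim and Theorem 1. ∎

## 3. Proof of Theorem 2(a)

Write $P\Rightarrow Q$ if every vertex of $P$ dominates every vertex of $Q$. A *separation* of a tournament is a partition $(P,F,Q)$ of its vertices with $P,Q\neq\emptyset$, $|F|<k$ and $P\Rightarrow Q$. A tournament of order greater than $k$ is $k$-strong exactly when it has no separation.

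Fix a vertex $z$. Call a pair $\{u,v\}$ of other vertices *good* if $\{z,u,v\}$ is a directed triangle and every vertex outside $\{u,v\}$ dominates exactly one of $u,v$.

**A tournament with $k$ disjoint good pairs is $k$-strong.** Suppose $(P,F,Q)$ is a separation. A good pair cannot lie inside $P$ or inside $Q$. So each pair avoiding $F$ has one vertex in each.

Suppose two pairs $\{u,v\}$ and $\{u',v'\}$ avoid $F$, with $u,u'\in P$. Then $u\to v'$ forces $u'\to u$, while $u'\to v$ forces $u\to u'$. This is impossible.

So $F$ meets exactly $k-1$ of the pairs, and hence $z\notin F$. The remaining pair and $z$ form a directed triangle that avoids $F$ and meets both $P$ and $Q$. This contradicts $P\Rightarrow Q$.

**One inversion adds a good pair.** Suppose we have some disjoint good pairs. Choose unpaired vertices $u,v\neq z$ such that $z$ dominates both or neither. Let $Y$ be the set of vertices outside $\{u,v\}$ that dominate both or neither of $u,v$. Then $z\in Y$.

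The triangle $\{z,u,v\}$ is transitive, with $z$ as its source or sink. Name the pair so that $u$ is its middle vertex. Inverting $Y\cup\{v\}$ makes $\{u,v\}$ good.

Let $\{a,b\}$ be an earlier good pair. The vertices $a$ and $b$ have opposite relations to $u$, and also to $v$. So $Y$ contains both or neither of them. Each other vertex therefore has both or neither of its arcs to $\{a,b\}$ reversed. Since $z\in Y$, the triangle $\{z,a,b\}$ is wholly reversed or unchanged. Thus $\{a,b\}$ stays good.

Repeat this step $k$ times. A suitable pair $u,v$ exists whenever at least three unpaired vertices other than $z$ remain. This fails only at the last step, when $n=2k+1$. There we first invert $\{z,u\}$ if necessary, which does not affect the earlier pairs. ∎

## 4. Proof of Theorem 2(b) and (c)

Let $V=V(T)$. For $0<\lambda\le1$, put
$$\beta(w)=\frac{n^2}{4}\Big(\frac{1+\lambda}{2}\Big)^{w}\lambda^{1-k}.$$

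**Lemma.** *Let $p,q$ be distinct vertices and let $W\subseteq V\setminus\{p,q\}$. Let $X$ be a random set containing $p$ and $q$ such that $X\cap W$ is a uniformly random subset of $W$. Obtain $T'$ from $T$ by inverting $X$, and possibly also $V\setminus X$. Then the probability that $T'$ has a separation $(P,F,Q)$ with $p\in P$ and $q\in Q$ is at most $\beta(|W|)$.*

*Proof.* Say that $M\subseteq W$ *splits* if $M\cup\{p,q\}$ has a partition into sets $P\ni p$ and $Q\ni q$ with $P\Rightarrow Q$ in $T'$. Fix $M$. We count the values of $X\cap M$ for which it can split.

For $v\in M$, the arcs between $v$ and $\{p,q\}$ are both reversed if $v\in X$, and both kept otherwise. If $M$ splits, then $T'$ has no path $q\to v\to p$. This determines whether $v\in X$ when $v$ dominates exactly one of $p,q$ in $T$.

Let $M^+$ consist of the vertices of $M$ that dominate both $p$ and $q$ in $T$, and $M^-$ of those that dominate neither. In $T'$, the vertices of $M^+\setminus X$ and $M^-\cap X$ dominate $p$, so they lie in $P$. The vertices of $M^+\cap X$ and $M^-\setminus X$ are dominated by $q$, so they lie in $Q$. Arcs between $X$ and its complement are unchanged, so in $T$ we have
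$$M^+\setminus X\Rightarrow M^+\cap X\qquad\text{and}\qquad M^-\cap X\Rightarrow M^-\setminus X .$$

In any tournament, the sets that dominate their complements form a chain, since two incomparable ones would give a digon. So $X\cap M$ has at most $(|M^+|+1)(|M^-|+1)\le n^2/4$ possible values. Hence $M$ splits with probability at most $\frac{n^2}4\,2^{-|M|}$.

Now choose $M$ at random, independently of $X$, by omitting each vertex of $W$ independently with probability $\lambda$. (This sampling device appears in Impagliazzo and Kabanets' proof of the Chernoff bound [6].) If $T'$ has a separation as in the statement, then $M$ avoids $F$ with probability at least $\lambda^{k-1}$, and in that case $M$ splits. Therefore
$$\lambda^{k-1}\Pr[\text{such a separation exists}]\le\frac{n^2}4\,\mathbb E\,2^{-|M|}=\frac{n^2}4\Big(\frac{1+\lambda}2\Big)^{|W|}.\qquad∎$$

**Two inversions suffice if $n^2\beta(n-2)\le1$.** Invert a uniformly random set $X$ and its complement. Fix $p\ne q$, and condition on whether each of them lies in $X$.

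The resulting tournament is unchanged if we move a vertex into $X$ and also reverse all arcs at that vertex in $T$. So we may assume $p,q\in X$, and the lemma applies with $W=V\setminus\{p,q\}$. Summing over $p$ and $q$, a separation exists with probability at most $n(n-1)\beta(n-2)<1$.

**One inversion suffices if $n\ge4k-2$ and $n^2\beta(n-4k+2)\le1$.** As in [1], take a median order $v_1,\dots,v_n$ of $T$, that is, an order with the most forward arcs (see [7]). Let $B$ consist of its first $2k-1$ and last $2k-1$ vertices.

For any separation $(P,F,Q)$ of $T$, both $P$ and $Q$ meet $B$. To see this, let $v_i$ be the first vertex of $P$. At least half of $v_1,\dots,v_{i-1}$ dominate $v_i$, since otherwise moving $v_i$ to the front would improve the order. These vertices all lie in $F$, so $i\le2k-1$. The argument for $Q$ is symmetric.

Let $X$ be the union of $B$ and a uniformly random subset of $V\setminus B$, and invert $X$ to obtain $T'$. For any separation $(P,F,Q)$ of $T'$, both $P$ and $Q$ meet $X$. Otherwise no arc between $P$ and $Q$ was reversed, and we would have a separation of $T$ with a side missing $B$.

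It is thus enough to consider separations with $p\in P\cap X$ and $q\in Q\cap X$. Put $w=n-4k+2$. If exactly $j$ of $p,q$ lie outside $B$, then both lie in $X$ with probability $2^{-j}$. Condition on this event and apply the lemma with $W=V\setminus(B\cup\{p,q\})$. The pair $(p,q)$ contributes at most $2^{-j}\beta(w-j)\le\beta(w)$. So a separation exists with probability at most $n(n-1)\beta(w)<1$.

**Choosing $\lambda$.** It remains to check that $n^2\beta(w)\le1$, where $w=n-2$ for (b) and $w=n-4k+2$ for (c).

Under either square-root hypothesis, $g=w-2k+2$ is at least $\sqrt{8n\ln n}$. Take $\lambda=e^{-2s}$ with $s=g/n$. Since $\cosh s\le e^{s^2/2}$,
$$n^2\beta(w)=\tfrac14n^4e^{-sg}(\cosh s)^w\le\tfrac14n^4e^{-g^2/(2n)}\le\tfrac14 .$$

Under the linear hypotheses, take $\lambda=1/8$. We have $\log(16/9)>0.83$. Also $4\log n-n/8<16.4$, as one checks at the maximum $n=32/\ln2$. Hence
$$\log\big(n^2\beta(w)\big)\le n/8+3k+11.4-0.83\,w .$$
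For $w=n-2$, the right side is $3k+13.06-0.705n$, which is negative when $n\ge5k+18$. For $w=n-4k+2$, it is $6.32k+9.74-0.705n$, which is negative when $n\ge9k+14$. This proves Theorem 2. ∎
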